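\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\W}{\mathbf{W}_k^\mu}

\title{A Short Proof of the Gradient Estimate for\\ Hessian Equations with Measure Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the pointwise Wolff potential bound for the gradient of a $k$-subharmonic function, due to He and to Liu, Ma and Zang. Both known proofs iterate a Lipschitz stability estimate along a sequence of $k$-harmonic comparison functions. We apply instead a single maximum principle to a sum of two-point barriers, one for each dyadic piece of the Hessian measure. Only classical solutions of auxiliary problems on one ball are needed.
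\end{abstract}

\section{Introduction}
Trudinger and Wang \cite{TW1,TW2} attached to every $k$-subharmonic function a Radon measure, its $k$-Hessian measure. Labutin \cite{Lab} showed that a Wolff potential of this measure controls the values of the function. The corresponding bound for the gradient, modelled on the quasilinear theory \cite{DM}, was found recently by He \cite{He} and independently by Liu, Ma and Zang \cite{LMZ}. The purpose of this article is to give a simpler proof of that bound.

For a symmetric $n\times n$ matrix $A$, let $\sigma_j(A)$ be the $j$-th elementary symmetric function of its eigenvalues, and put
\[
\Gamma_k=\{A:\sigma_j(A)>0,\ 1\le j\le k\},\qquad S_k[u]=\sigma_k(D^2u).
\]
Let $\Omega\subset\mathbb R^n$ be open. The class $\Phi^k(\Omega)$ of \emph{$k$-subharmonic} functions consists of the upper semicontinuous $u:\Omega\to[-\infty,\infty)$ that are finite somewhere in each component and satisfy $S_k[u]\ge0$ in the viscosity sense. For $C^2$ functions this means $D^2u\in\overline\Gamma_k$. Every $u\in\Phi^k(\Omega)$ is subharmonic, hence lies in $W^{1,1}_{loc}(\Omega)$. Its Hessian measure $\mu=\mu_k(u)$ is the weak limit of $S_k[u_\varepsilon]\,dx$, where $u_\varepsilon$ are the mollifications of $u$. The potential that governs the gradient is
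\[
\W(x,r)=\int_0^r\Big(\frac{\mu(B(x,t))}{t^{n-k}}\Big)^{1/k}\frac{dt}{t}.
\]

\begin{thm}[\cite{He,LMZ}]\label{thm11}
Suppose $2\le k\le n$, $u\in\Phi^k(\Omega)$ and $\mu=\mu_k(u)$. If $x_0$ is a Lebesgue point of $\nabla u$ and $B(x_0,R)\Subset\Omega$, then
\begin{equation}\label{main}
|\nabla u(x_0)|\le C\fint_{B(x_0,R)}|\nabla u|+C\,\W(x_0,R),\qquad C=C(n,k).
\end{equation}
If every point of $\Omega$ has a neighbourhood on which $\W(\cdot,r)$ is bounded for some $r>0$, then $u$ is locally Lipschitz.
\end{thm}

This is the main theorem of \cite{He} (Theorem 1.1 there), where $B(x_0,3R)\subset\Omega$ is assumed and the potential is taken at radius $2R$. The hypothesis of the last assertion is worded there as finiteness of the potential. It has to be read as local boundedness, which is what the proof in \cite{He} uses: at the end of Section 3 we show that finiteness at every point is not sufficient when $k<n$. The separate results of \cite{He} on the case $k=2$ are not considered here.

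\begin{corollary}\label{cor11}
In the setting of Theorem \ref{thm11}, $u$ is locally Lipschitz if, for some $M,\varepsilon>0$, we have $\mu(B(x,r))\le Mr^{n-k+\varepsilon}$ whenever $B(x,3r)\subset\Omega$. The same conclusion holds if $\mu=f\,dx$ with $f\in L^p_{loc}(\Omega)$ and $p>n/k$.
\end{corollary}

Both statements come from the following growth estimate, which has no exceptional set.

\begin{thm}\label{thm12}
Suppose $2\le k\le n$, $u\in\Phi^k(\Omega)$, $\mu=\mu_k(u)$ and $B(x_0,R)\Subset\Omega$. If
\[
L:=\frac1R\fint_{B(x_0,R)}|u|+\W(x_0,R)<\infty,
\]
then $u(x_0)>-\infty$ and
\begin{equation}\label{growth}
u(x)-u(x_0)\le C(n,k)\,L\,|x-x_0|\qquad\text{for }|x-x_0|<R/32.
\end{equation}
\end{thm}

The two earlier proofs follow a common plan. They show that the Lipschitz constant of a $k$-harmonic function exceeds that of a nearby function only by an additive error. They iterate this along $k$-harmonic comparison functions on shrinking balls, and then recover $\nabla u$ from the comparison functions. In \cite{He} these functions come from Perron lifting on shells, and the last step requires global $L^1$ gradient estimates. In \cite{LMZ} they come from restoring the measure one annulus at a time. The errors are bounded there by the Wolff potential estimate of Phuc and Verbitsky \cite{PV}, and the proof ends with a blow-up and an averaging of potentials.

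We estimate $u(y)-u(x)$ directly. Let $z_j\le0$ be the potential of the part of $\mu$ at distance about $r_j$ from $x_0$. The function $|z_j(x)|$ is a barrier for this part, but it is too large when $x$ and $y$ are both very close to $x_0$. There the $j$-th part of $\mu$ vanishes, so we may replace $|z_j(x)|$ by its minimum with an explicit function that is concave in $|x-y|$. These truncated barriers can be \emph{added}. One second derivative test shows that their sum dominates $u(y)-u(x)$ (Lemma \ref{lem32}), and the terms of the sum are bounded by the dyadic terms of $\W$. As a result, the proof needs no stability estimate, no sequence of $k$-harmonic replacements, no weak solutions of Dirichlet problems, and no Wolff potential estimate for $u$ itself.

The new ingredient is this sum of truncated barriers; the other ideas have earlier sources. Doubling the variables with a concave profile is the method of Ishii and Lions \cite{IL}, and it is used in both \cite{He} and \cite{LMZ}. Lemma \ref{lem31} is a variant of the matrix lemmas in those papers, which go back to the gradient estimates of Trudinger \cite{Tru} and Chou and Wang \cite{CW}. Zero-boundary potentials of annular pieces of $\mu$, and the reduction to $n>2k$ by adding variables, appear in \cite{LMZ}. Pasting supersolutions by a minimum is classical. The form of the sum was suggested by the coupling of diffusions \cite{LR}, although no probability is used.

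Section 2 states the classical results we rely on and constructs the functions $z_j$. Section 3 contains the two-point comparison and the proofs of the results above. Throughout, $B_r=B(0,r)$, and $C$ depends only on $n$ and $k$.

\section{Integral Estimates for Auxiliary Solutions}
We use the following standard facts.

\begin{enumerate}
\item[(A)] (See \cite{CNS}.) The set $\Gamma_k$ is an open convex cone, invariant under orthogonal conjugation. Its closure contains the positive semidefinite matrices, $\sigma_k=0$ on $\partial\Gamma_k$, and $\sigma_k^{1/k}$ is concave on $\overline\Gamma_k$. In particular,
\begin{equation}\label{super}
\sigma_k(A+B)\ge\sigma_k(A)+\sigma_k(B)\qquad\text{for }A,B\in\overline\Gamma_k.
\end{equation}
Hence, if $v,w\in C^2$, $D^2v\in\overline\Gamma_k$ and $S_k[v]>S_k[w]$, then $v-w$ has no interior maximum. We refer to this as \emph{comparison}.

\item[(B)] (\cite{CNS}; see \cite[Theorem 3.2]{TW2}.) If $g,\varphi\in C^\infty(\overline B_1)$ and $g>0$ on $\overline B_1$, there is a $k$-subharmonic $z\in C^\infty(\overline B_1)$ with $S_k[z]=g$ in $B_1$ and $z=\varphi$ on $\partial B_1$.

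\item[(C)] (\cite[Corollary 3.4]{TW2}.) If $z\in C^2(\overline B_{2r})$ is $k$-subharmonic and $S_k[z]$ is constant, then $\max_{\overline B_r}|z|\le C\fint_{B_{2r}}|z|$.

\item[(D)] (\cite[Theorem 1.1, Lemmas 2.3 and 2.4]{TW2}.) The mollifications of $u\in\Phi^k$ are $k$-subharmonic and decrease to $u$. Conversely, a locally integrable decreasing limit of smooth $k$-subharmonic functions is $k$-subharmonic. If smooth $v_i\in\Phi^k$ converge to $v\in\Phi^k$ in $L^1_{loc}$, then $S_k[v_i]\,dx\rightharpoonup\mu_k(v)$.
\end{enumerate}

The next bound is known (compare \cite{Lab,PV}). We include its short proof.

\begin{lemma}\label{lem21}
Let $n>2k$. Suppose $z\in C^\infty(\overline B_1)$, $D^2z\in\Gamma_k$ in $B_1$, and $z=0$ on $\partial B_1$. Then
\[
\fint_{B_r}|z|\le Cr^{2-n/k}\Big(\int_{B_1}S_k[z]\Big)^{1/k}\qquad\text{for }0<r\le\tfrac14.
\]
\end{lemma}
\begin{proof}
The function $|z|=-z$ is superharmonic. Let $m$ be its minimum on $\overline B_r$, attained at $x_*$. Since $B_r\subset B(x_*,2r)\subset B_1$, the mean value inequality gives $\fint_{B_r}|z|\le2^nm$.

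Put $\gamma=n/k-2>0$ and $G(x)=mr^\gamma(1-|x|^{-\gamma})$. Then $S_k[G]=0$ for $x\ne0$, and $z\le G$ on $\partial B_1\cup\partial B_r$. By comparison, $z\le G$ in $B_1\setminus B_r$. Therefore the outer normal derivative satisfies $z_\nu\ge\gamma mr^\gamma$ on $\partial B_1$.

The matrix $\sigma_k^{ij}(D^2z)$ of first derivatives of $\sigma_k$ is divergence free \cite{Rei}. On $\partial B_1$ we have $\nabla z=z_\nu\nu$, and the tangential block of $D^2z$ is $z_\nu I$. Thus
\[
k\int_{B_1}S_k[z]=\int_{\partial B_1}\sigma_k^{ij}\nu_iz_j=\binom{n-1}{k-1}\int_{\partial B_1}z_\nu^k\ge C^{-1}(mr^\gamma)^k.\qedhere
\]
\end{proof}

We now split the equation into dyadic pieces. Assume
\begin{equation}\label{setting}
n>2k,\qquad u\in\Phi^k(B_1)\cap C^\infty(\overline B_1),\qquad u\le0,\qquad f=S_k[u].
\end{equation}
Fix an integer $N\ge1$ and a number $\delta>0$, and set $r_j=2^{-j-2}$. Choose $\eta_j\in C_c^\infty(B_{4r_j})$ with $0\le\eta_j\le1$ and $\eta_j=1$ on $B_{2r_j}$. The functions
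\[
\chi_0=1-\eta_0,\qquad\chi_j=\eta_{j-1}-\eta_j\quad(0<j<N),\qquad\chi_N=\eta_{N-1}
\]
are nonnegative and sum to one. Moreover, $\chi_j=0$ on $B_{2r_j}$ for $j<N$, and $\chi_j$ is supported in $B_{8r_j}$ for $j\ge1$. By (B), there are smooth $k$-subharmonic functions $z_0,\dots,z_N$ with
\[
S_k[z_j]=\chi_jf+\delta\ \text{ in }B_1,\qquad z_0=u\ \text{ and }\ z_1=\dots=z_N=0\ \text{ on }\partial B_1.
\]
They are nonpositive, being subharmonic. By \eqref{super} and comparison,
\begin{equation}\label{order}
z_0+\dots+z_N\le u\qquad\text{and}\qquad u+\delta^{1/k}(|x|^2-1)\le z_0.
\end{equation}

Write $a_j=\fint_{B_{2r_j}}|z_j|$ and $m_j=\max_{\overline B_{r_j}}|z_j|$. The second inequality in \eqref{order} and Lemma \ref{lem21} give
\begin{equation}\label{aj}
a_0\le C\fint_{B_1}|u|+\delta^{1/k},\qquad a_j\le Cr_j^{2-n/k}\Big(\int_{B_{8r_j}}f+\delta\Big)^{1/k}\quad(1\le j\le N).
\end{equation}
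For $j<N$ we have $S_k[z_j]=\delta$ on $B_{2r_j}$, so (C) gives
\begin{equation}\label{mj}
m_j\le Ca_j\qquad(0\le j<N).
\end{equation}

\section{Interior Gradient Estimates}

\subsection{Two-Point Comparison Lemma}
A matrix in $\overline\Gamma_k$ that is negative in one direction has room to spare in the orthogonal directions.

\begin{lemma}\label{lem31}
Let $k<n$, $A\in\overline\Gamma_k$, $|e|=1$ and $P=I-e\otimes e$. If $A[e,e]\le-c<0$, then $PAP-\frac cnP\in\overline\Gamma_k$.
\end{lemma}
\begin{proof}
By continuity we may assume $A\in\Gamma_k$. Put $M=PAP$. The average of $A$ and its conjugate by the reflection $I-2e\otimes e$ is $M+A[e,e]\,e\otimes e$, and it lies in $\Gamma_k$. Hence so do $M-c\,e\otimes e$ and $M$. In particular, $\sigma_{k-1}(M)>0$ and
\[
\sigma_k(M)-c\,\sigma_{k-1}(M)=\sigma_k(M-c\,e\otimes e)>0.
\]
Let $t>0$ be the largest number with $M-tP\in\overline\Gamma_k$. The polynomial
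\[
p(s)=\sigma_k(M-tP+sP)=\sum_{i=0}^k\binom{n-1-k+i}{i}\sigma_{k-i}(M-tP)\,s^i
\]
has nonnegative coefficients, and $p(0)=0$. Therefore
\[
\sigma_k(M)=p(t)\le tp'(t)=(n-k)\,t\,\sigma_{k-1}(M).
\]
It follows that $t\ge c/(n-k)\ge c/n$.
\end{proof}

Keep the setting \eqref{setting} and the functions $z_j$ of Section 2. Let $\psi(t)=2t/(1+t)$ for $t\ge0$. Then $\psi(t)\le2t$, and $\psi''(t)\le-\frac12$ wherever $\psi(t)<1$, that is, for $t<1$. For $x,y\in\overline B_1$ define
\[
b_j(x,y)=m_j\bigg(\frac{|x|^2}{r_j^2}+\psi\Big(\frac{2n|x-y|}{r_j}\Big)\bigg)
\]
and
\[
w_j(x,y)=\begin{cases}\min\{|z_j(x)|,\,b_j(x,y)\}&\text{if }j<N\text{ and }|x|<r_j,\\ |z_j(x)|&\text{otherwise.}\end{cases}
\]
Each $w_j$ is nonnegative. It is also continuous, because $b_j\ge m_j\ge|z_j|$ when $|x|=r_j$.

\begin{lemma}\label{lem32}
For all $x,y\in\overline B_1$,
\[
u(y)-u(x)\le\sum_{j=0}^Nw_j(x,y).
\]
\end{lemma}
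\begin{proof}
Suppose that $\Psi(x,y)=u(y)-u(x)-\sum_jw_j(x,y)$ has a positive maximum, at $(\bar x,\bar y)$. Then $s=|\bar x-\bar y|>0$. Let
\[
J=\{j:w_j(\bar x,\bar y)<|z_j(\bar x)|\}.
\]
Note that $N\notin J$. Also $J\neq\emptyset$, since otherwise \eqref{order} would give $\Psi(\bar x,\bar y)\le u(\bar y)\le0$. For $j\in J$ we have $|\bar x|<r_j$ and $w_j=b_j<m_j$ at $(\bar x,\bar y)$. Hence
\begin{equation}\label{active}
\chi_j(\bar x)=0\quad\text{and}\quad 2ns<r_j\qquad\text{for }j\in J.
\end{equation}
In particular, $\bar x,\bar y\in B_{1/2}$.

Near $(\bar x,\bar y)$ we have $w_j\le b_j$ for $j\in J$ and $w_j\le-z_j$ for $j\notin J$, with equality at $(\bar x,\bar y)$. So this point is a local maximum of
\[
u(y)-u(x)+z(x)-a|x|^2-\phi(|x-y|),
\]
which is smooth near it. Here
\[
z=\sum_{j\notin J}z_j,\qquad a=\sum_{j\in J}\frac{m_j}{r_j^2}>0,\qquad\phi(t)=\sum_{j\in J}m_j\,\psi\Big(\frac{2nt}{r_j}\Big).
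\]
By \eqref{active}, $c:=-\phi''(s)\ge2n^2a$, so that $2a\le c/n$.

Put $e=(\bar y-\bar x)/s$, $P=I-e\otimes e$ and $A=D^2u(\bar y)$. The second derivative test along $t\mapsto(\bar x,\bar y+te)$ gives $A[e,e]\le-c$. For $\xi\in\mathbb R^n$, the distance between the two points along $t\mapsto(\bar x+t\xi,\bar y+tP\xi)$ is $s-t\,\xi\cdot e$ for small $t$. The test along these lines gives
\[
D^2u(\bar x)-D^2z(\bar x)\ \ge\ PAP+c\,e\otimes e-2aI\ \ge\ PAP-\frac cnP.
\]
By Lemma \ref{lem31}, the left side belongs to $\overline\Gamma_k$. Now \eqref{super}, \eqref{active} and $N\notin J$ yield
\[
f(\bar x)\ge\sum_{j\notin J}S_k[z_j](\bar x)\ge\sum_{j\notin J}\chi_j(\bar x)f(\bar x)+\delta=f(\bar x)+\delta,
\]
a contradiction.
\end{proof}

\subsection{Growth and Gradient Bounds}

\begin{proof}[Proof of Theorem \ref{thm12}]
\textbf{Step 1. Smooth functions, $n>2k$.}
Assume \eqref{setting}, and let $x,y\in B_{r_N}$. For $j<N$, \eqref{mj} gives
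\[
w_j(x,y)\le b_j(x,y)\le(8n+1)\,m_j\frac{r_N}{r_j}\le Ca_j\frac{r_N}{r_j}.
\]
The remaining term $w_N=|z_N(x)|$ has mean at most $2^na_N$ over $B_{r_N}$. We average Lemma \ref{lem32} in $x$, take the supremum in $y$, insert \eqref{aj}, and let $\delta\to0$. The result is
\begin{equation}\label{osc}
\sup_{B_{r_N}}u-\fint_{B_{r_N}}u\le Cr_N\Bigg(\fint_{B_1}|u|+\sum_{j=1}^N\Big(\frac{\mu(\overline B_{8r_j})}{r_j^{n-k}}\Big)^{1/k}\Bigg),
\end{equation}
where $\mu=f\,dx$.

\medskip\noindent\textbf{Step 2. General functions, $n>2k$.}
The substitution $u\mapsto\tau^{-1}u(x_0+\tau x)$ with $\tau=R/4$ preserves $L$, so we may take $B(x_0,R)=B_4$. By subharmonicity, $u\le2^n\fint_{B_4}|u|$ on $B_2$. After subtracting this constant, we have $u\le0$ on $B_2$ and $\fint_{B_1}|u|\le CL$.

The mollifications $u_\varepsilon$ satisfy \eqref{setting} for small $\varepsilon$. By (D), $u_\varepsilon\ge u$, $u_\varepsilon\to u$ in $L^1(B_1)$, and
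\[
\limsup_{\varepsilon\to0}\int_{\overline B_{8r_j}}S_k[u_\varepsilon]\le\mu(\overline B_{8r_j}).
\]
The sum in \eqref{osc} is finite, so \eqref{osc} holds for $u$ and $\mu=\mu_k(u)$. Its $j$-th term is at most $C$ times the contribution of the interval $(8r_j,16r_j)$ to $\W(0,2)$, and these intervals are disjoint. Writing $M_N=\sup_{B_{r_N}}u$, we obtain $\fint_{B_{r_N}}(M_N-u)\le CLr_N$ for every $N\ge1$. Consequently,
\[
M_N-M_{N+1}\le\fint_{B_{r_{N+1}}}(M_N-u)\le2^n\fint_{B_{r_N}}(M_N-u)\le CLr_N.
\]
By upper semicontinuity, $M_N\downarrow u(0)$. Summing, we find that $u(0)$ is finite and $M_N-u(0)\le CLr_N$. For $0<|x|<r_1=1/8$, choose $N$ with $r_{N+1}\le|x|<r_N$. This gives \eqref{growth}.

\medskip\noindent\textbf{Step 3. The case $n\le2k$.}
As in \cite{LMZ}, we add variables. Let $d=n+1$, so that $n+d>2k$, and set $\tilde u(x,x')=u(x)$ on $\Omega\times\mathbb R^d$. Zero eigenvalues do not affect any $\sigma_j$. Applying (D) to the functions $(x,x')\mapsto u_\varepsilon(x)$, we see that $\tilde u$ is $k$-subharmonic with Hessian measure $\tilde\mu=\mu\otimes dx'$. For the balls $\tilde B_t\subset\mathbb R^{n+d}$ centred at $(x_0,0)$,
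\[
\frac{\tilde\mu(\tilde B_t)}{t^{n+d-k}}\le C\frac{\mu(B(x_0,t))}{t^{n-k}},\qquad\fint_{\tilde B_R}|\tilde u|\le C\fint_{B(x_0,R)}|u|.
\]
Thus \eqref{growth} for $\tilde u$, restricted to $x'=0$, gives \eqref{growth} for $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm11}]
Take $x_0=0$, and assume that the right side of \eqref{main} is finite. Write $(u)_r=\fint_{B_r}u$. Apply Theorem \ref{thm12} to $u-(u)_R$ and use the Poincar\'e inequality. Since $u(0)\le(u)_r$, we get for $r<R/32$
\[
u\le(u)_r+\Lambda r\ \text{ in }B_r,\qquad\Lambda:=C\fint_{B_R}|\nabla u|+C\,\W(0,R).
\]
Let $p=\nabla u(0)$. By the Poincar\'e inequality again,
\[
\fint_{B_1}(p\cdot x-\Lambda)_+=\frac1r\fint_{B_r}(p\cdot x-\Lambda r)_+\le\frac1r\fint_{B_r}|u-(u)_r-p\cdot x|\le C\fint_{B_r}|\nabla u-p|.
\]
The right side tends to zero with $r$, because $0$ is a Lebesgue point. Hence $|p|\le\Lambda$, which is \eqref{main}.

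Suppose that $\W(\cdot,r)$ is bounded near $x_1$, and fix a small $R\le r$. Then the number $L$ of Theorem \ref{thm12} is bounded uniformly for $x_0$ near $x_1$. Using \eqref{growth} with each of two nearby points as the centre, we conclude that $u$ is Lipschitz near $x_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor11}]
The first hypothesis gives $\W(x,r)\le\frac k\varepsilon M^{1/k}r^{\varepsilon/k}$ whenever $B(x,3r)\subset\Omega$. By H\"older's inequality, the second hypothesis implies the first on relatively compact subdomains, with $\varepsilon=k-n/p$.
\end{proof}

We close with the example announced after Theorem \ref{thm11}; it plays no part in the proofs. Let $k<n$, and fix $\beta\in(0,1)$ with $\beta\ge2-n/k$. The Hessian of $g_\rho(x)=(\rho^2+|x|^2)^{\beta/2}$ has eigenvalues that are a positive multiple of $(1,\dots,1,\theta)$, where $\theta\ge\beta-1\ge1-n/k$. So $g_\rho$ is $k$-subharmonic. At $|x|=\rho$, its gradient has size comparable to $\rho^{\beta-1}$.

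For $j\ge1$, put $x_j=4^{-j}e_1$, and let $D_j=B(x_j,4^{-j}/2)$ and $D_j'=B(x_j,4^{-j}/4)$. The balls $D_j$ are disjoint. Take $0\le\zeta_j\in C_c^\infty(D_j)$ with $\zeta_j=1$ on $D_j'$, and set
\[
v_j=c_j\,\zeta_j\,g_{\rho_j}(\cdot-x_j),\qquad u=|x|^2+\sum_{j\ge1}v_j.
\]
First choose $c_j>0$ so small that, for every $\rho_j\in(0,1)$, we have $v_j\le|x|^2$ everywhere and $|D^2v_j|\le1$ outside $D_j'$. Then choose $\rho_j$ so small that $\max|\nabla v_j|\ge j$.

The partial sums are smooth and $k$-subharmonic, and they converge uniformly, so $u\in\Phi^k(\mathbb R^n)$. Since $S_k$ is a divergence, adding $v_j$ does not change the Hessian mass of $D_j$. Together with (D), this gives $\mu(B_r)\le Cr^n$, so $\W(0,1)<\infty$. Away from the origin $u$ is smooth, so $\W(x,1)$ is finite at every $x$. Nevertheless, $u$ is not Lipschitz in any neighbourhood of the origin. What finiteness at a point does imply is the one-sided bound \eqref{growth} at that point.

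\section*{Declaration on the use of AI}
This article, including its proofs, was written by an AI model.

\end{document}
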